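\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Traces, rank and the uniform Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20E05; Secondary 20H20}
\keywords{Linear groups, free subgroups, Tits alternative.}

\begin{abstract}
We give a short proof of the uniform Tits alternative of Breuillard and
Gelander, in every characteristic. Its arithmetic part is one application of
the product formula to a product of Gram determinants. Its geometric part is
an induction on rank, which needs neither proximal elements nor exterior
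powers.
\end{abstract}

\maketitle

This note contains a complete proof of the main theorem of \cite{BG1}, using
only textbook facts about fields and linear groups.

\section{Independent elements of bounded length}

Let $\Sigma$ be a generating set of a group $\Gamma$. Generating sets will
always be symmetric and contain the identity $e$. We write $\Sigma^n$ for the
set of products of $n$ elements of $\Sigma$, and we keep the terminology of
\cite{BG1}.

\begin{definition}
A pair of elements of $\Gamma$ is \textbf{independent} if it is a basis of a
free subgroup of rank two. We denote by $d_\Gamma(\Sigma)$ the least $n$ for
which $\Sigma^n$ contains such a pair, or $+\infty$ if there is none. The
\textbf{independence diameter} $d_\Gamma$ is the supremum of
$d_\Gamma(\Sigma)$ over the finite generating sets of $\Gamma$.
\end{definition}

Tits \cite{Tits} showed that a finitely generated linear group which is not
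virtually solvable contains an independent pair. Breuillard and Gelander
showed that the length of this pair can be bounded independently of the
generating set:

\begin{theorem}\label{main}
(Uniform Tits alternative) If a finitely generated subgroup $\Gamma$ of
$GL_n$ over an arbitrary field is not virtually solvable, then $d_\Gamma$ is
finite.
\end{theorem}

The corresponding statement for free semigroups in characteristic zero is due
to Eskin, Mozes and Oh \cite{EMO}. Theorem \ref{main} was announced in
\cite{BG1} and proved in \cite{BG2}. That proof specializes $\Gamma$ into an
$S$-arithmetic group. It then uses a comparison of norms with eigenvalues, the
Borel--Harish-Chandra theorem, theorems of Mostow and Landvogt, and a
quantitative Kazhdan--Margulis theorem, before constructing very proximal
elements in an exterior power. Breuillard \cite{Br1} later obtained a bound
depending on $n$ alone. His proof rests on the height gap theorem of
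\cite{Br2}, on conjugating a set into a position of small height, and on
estimates for the heights of eigenspaces. Chen, Hurtado and Lee \cite{CHL}
have shortened the first of these three steps.

We use none of these results, nor Tits' theorem itself. Theorem \ref{main}
will be deduced from the following statement. Recall that the \textit{trace
field} of a matrix group is the field generated by the traces of its elements.

\begin{theorem}\label{irred}
Let $E$ be a finitely generated field, let $d\geq 2$, and let
$\Gamma\leq SL_d(E)$ be Zariski connected and absolutely irreducible, with
trace field $K$. Put $\nu=[K:\mathbb{Q}]$ if $K$ is a number field, and
$\nu=0$ otherwise. Then $d_\Gamma(\Sigma)\leq m(d,\nu)$ for every generating
set $\Sigma$ of $\Gamma$, where $m(d,\nu)$ depends only on $d$ and $\nu$.
\end{theorem}

We also recover the arithmetic form of the theorem, \cite[Theorem 1.5]{BG1},
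with no integrality assumption:

\begin{corollary}\label{arith}
Let $\mathbb{G}$ be a non-trivial connected semisimple group over a number
field $\mathbb{K}$. There is $m=m(\mathbb{K},\mathbb{G})$ such that
$d_\Gamma(\Sigma)\leq m$ for every Zariski dense subgroup
$\Gamma\leq\mathbb{G}(\mathbb{K})$ and every generating set $\Sigma$ of
$\Gamma$.
\end{corollary}

The proof has two steps. First we choose a bounded number of short words in
linear general position in the matrix algebra. The product formula gives an
absolute value for which their Gram determinants are not too small, while some
short word has a large eigenvalue. Then we start from a short word which is
close to a matrix of rank $r<d$, and build from it either an independent pair
or a short word which is close to a matrix of rank $r-1$. The rank can drop
only finitely many times.

Several of the ideas are borrowed. The division into an arithmetic step and a
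ping-pong step, and the use of products $AbA^{-1}$ to deal with inverses, come
from \cite{Tits}. Choosing the absolute value by means of the product formula
is the idea of \cite{Br1}. Lemma \ref{escape} is a case of the escape lemma of
\cite{EMO}, for which a proof by linearization appears in \cite{BB}. Our
separating sets are a variant of the finite sets of Abels, Margulis and Soifer
\cite{AMS} and of Schottky measures (see \cite{Pen}), and general position is
used for separation in \cite{BG2} and \cite{BB}. Limit matrices of minimal
rank are a classical tool for random matrix products (see \cite{BQ}). Becker
and Breuillard \cite{BB} also dispense with proximality, in an argument which
yields a spectral gap rather than a free subgroup. What seems to be new here
is Proposition \ref{dichotomy}, together with the observation that a single
product of Gram determinants carries all the arithmetic that is needed.

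\section{Proofs}

\subsection{Ping-pong and matrices of small rank}

Let $k$ be a field with an absolute value $|\cdot|$. We give $k^d$ the
supremum norm and $M_d(k)$ the operator norm. Thus $\|x\|$ lies between the
largest absolute value of an entry of $x$ and $d$ times that number. For a
non-zero $u\in k^d$, choose $i$ with $|u_i|=\|u\|$ and put
$p_u(w)=(w_i/u_i)u$. This is a projection of norm $1$ onto the line $ku$.

\begin{definition}
A matrix $A\in GL_d(k)$ is \textbf{$\varepsilon$-close to rank $r$} if
$\|A-\pi\|\leq\varepsilon\|A\|$ for some $\pi\in M_d(k)$ of rank at most $r$.
\end{definition}

If this holds with $r<d$, then evaluating $A$ on $\ker\pi$ gives
\begin{equation}\label{cond}
\|A\|\,\|A^{-1}\|\geq \varepsilon^{-1}.
\end{equation}

\begin{definition}
Let $R\geq 2$. A set $F\subset GL_d(k)$ with $24d^2$ elements is
\textbf{$R$-separating} if
\begin{itemize}
\item[(a)] $\|c\|\leq R$ and $\|c^{-1}\|\leq R$ for all $c\in F$;
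\item[(b)] for any $x,y\in M_d(k)$, fewer than $d^2$ elements $c\in F$ satisfy
$\|xcy\|<R^{-1}\|x\|\,\|y\|$.
\end{itemize}
\end{definition}

\begin{proposition}\label{dichotomy}
(Ping-pong or loss of rank) Let $F$ be $R$-separating, let
$0<\eta\leq R^{-8}$ and $1\leq r<d$, and let $A$ be $\eta^9$-close to rank
$r$. Then there are $g_1,g_2,g_3\in FAF$ such that either one of the products
$g_ig_j^{-1}g_l$ is $\eta$-close to rank $r-1$, or $g_1g_2^{-1}$ and
$g_1g_3^{-1}$ are independent.
\end{proposition}

\begin{proof}
Call a triple $(i,j,l)\in\{1,2,3\}^3$ \textit{reduced} if $i\neq j$ and
$j\neq l$. There are $12$ such triples. Put $g_i=a_iAb_i$, where the six
elements $a_i,b_i$ are drawn uniformly and independently from $F$. For a
reduced triple, the random variables $g_j$, $a_l$ and $b_i$ are independent,
even when $i=l$. By (b), each of the inequalities
\[
\|g_j^{-1}a_lA\|\geq R^{-1}\|g_j^{-1}\|\,\|A\|,\qquad
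\|Ab_ig_j^{-1}a_lA\|\geq R^{-1}\|A\|\,\|g_j^{-1}a_lA\|
\]
therefore fails with probability less than $1/24$. We fix a choice for which
all $24$ of them hold.

Write $T_{ij}=g_ig_j^{-1}$ and $t_{ij}=\|g_i\|\,\|g_j^{-1}\|$. By (a),
multiplication by an element of $F\cup F^{-1}$ changes norms by a factor of at
most $R$. So, for every reduced triple,
\begin{equation}\label{sep}
\|T_{ij}g_l\|\geq R^{-4}\|A\|^2\|g_j^{-1}\|\geq \eta\, t_{ij}\|g_l\|.
\end{equation}
Let $\pi$ have rank at most $r$ with $\|A-\pi\|\leq\eta^9\|A\|$. Put
$\pi_i=a_i\pi b_i$ and let $W_i$ be the image of $\pi_i$. Since
$R^4\eta\leq1$, condition (a) and (\ref{cond}) give
\begin{equation}\label{close}
\|g_i-\pi_i\|\leq\eta^8\|g_i\|,\qquad t_{ij}\geq\eta^{-8}.
\end{equation}
Note that $\eta\leq 2^{-8}$, and in particular $W_i\neq0$.

\smallskip
\textit{Case 1: $\|T_{ij}u\|\leq\eta^3t_{ij}\|u\|$ for some reduced triple
$(i,j,l)$ and some non-zero $u\in W_l$.} Since $1-p_u$ kills a non-zero vector
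of $W_l$, the matrix $\pi'=T_{ij}(1-p_u)\pi_l$ has rank at most $r-1$. We have
\[
T_{ij}g_l-\pi'=T_{ij}(g_l-\pi_l)+T_{ij}p_u\pi_l,
\]
where $\|T_{ij}p_u\|\leq\eta^3t_{ij}$ and $\|\pi_l\|\leq2\|g_l\|$. By
(\ref{close}) and (\ref{sep}),
\[
\|T_{ij}g_l-\pi'\|\leq(\eta^8+2\eta^3)\,t_{ij}\|g_l\|\leq\eta\|T_{ij}g_l\|.
\]
Thus $g_ig_j^{-1}g_l$ is $\eta$-close to rank $r-1$.

\smallskip
\textit{Case 2: $\|T_{ij}u\|\geq\eta^3t_{ij}\|u\|$ for all reduced triples
$(i,j,l)$ and all $u\in W_l$.} We play ping-pong on the non-empty cones
\[
U_l=\{w\neq0:\ \|w-u\|\leq\eta^4\|w\|\text{ for some }u\in W_l\}.
\]
Let $(i,j,l)$ be reduced and let $w\in U_l$. Comparing $w$ with the
corresponding $u$ gives
\[
\|T_{ij}w\|\geq\bigl(\eta^3(1-\eta^4)-\eta^4\bigr)t_{ij}\|w\|
\geq\eta^4t_{ij}\|w\|.
\]
By (\ref{close}), it follows that $\|T_{ij}w\|>\|w\|$ and that
\[
\|T_{ij}w-\pi_ig_j^{-1}w\|\leq\eta^8t_{ij}\|w\|\leq\eta^4\|T_{ij}w\|.
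\]
Hence $T_{ij}$ maps $U_l$ into $U_i$ and strictly increases the norm on $U_l$.

In the free group on the symbols $g_1,g_2,g_3$, the elements $g_1$,
$g_1g_2^{-1}$, $g_1g_3^{-1}$ form a basis, and cancellation preserves the
alternation of exponents. So a non-trivial reduced word in $T_{12}$ and
$T_{13}$ can be rewritten as $T_{i_1j_1}\cdots T_{i_sj_s}$, where $s\geq1$ and
consecutive terms of $i_1,j_1,\dots,i_s,j_s$ are distinct. This product
strictly increases the norm on $U_l$ for $l\neq j_s$, so it is not the
identity.
\end{proof}

\subsection{Words in general position}

From now on $\Gamma$, $\Sigma$, $E$ and $K$ are as in Theorem \ref{irred}, and
$k$ is an algebraic closure of $E$. The symbol $O(1)$ stands for a positive
quantity bounded in terms of $d$ and $\nu$. By Burnside's theorem, absolute
irreducibility means that $\Gamma$ spans $M_d(k)$.

\begin{lemma}\label{escape}
Let $P_1,\dots,P_q$ be affine functions on $M_d(k)$, none of which vanishes
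identically on $\Gamma$, and let $N=\binom{d^2+q}{q}$. Then there is an
element of $\Sigma^N$ at which none of them vanishes.
\end{lemma}

\begin{proof}
The Zariski closure of $\Gamma$ is a connected group, hence an irreducible
variety, so $P=P_1\cdots P_q$ does not vanish identically on $\Gamma$. Let $V$
be the $N$-dimensional space of polynomials of degree at most $q$ on $M_d(k)$,
and let $V_j$ consist of those vanishing on $\Sigma^j$. A polynomial $Q\in V$
lies in $V_{j+1}$ if and only if $x\mapsto Q(sx)$ lies in $V_j$ for every
$s\in\Sigma$. So the chain $V_0\supseteq V_1\supseteq\cdots$ is constant from
its first equality onwards. Therefore $V_N=\bigcap_jV_j$, which does not
contain $P$.
\end{proof}

We now fix a set $F$ with $24d^2$ elements such that
\[
e\in F\subset\Sigma^{O(1)}\quad\text{and any $d^2$ elements of $F$ form a
basis of $M_d(k)$.}
\]
To obtain it, start from $e$ and add one element at a time. The new element
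has to avoid the $O(1)$ subspaces spanned by fewer than $d^2$ of the earlier
ones. Each of these lies in a hyperplane, and no linear hyperplane contains
$\Gamma$, so Lemma \ref{escape} applies.

The letter $B$ will denote a subset of $F$ with $d^2$ elements. The form
$\tr(xy)$ on $M_d(k)$ is non-degenerate in every characteristic, so the Gram
determinant
\[
\Delta_B=\det\bigl(\tr(bb')\bigr)_{b,b'\in B}
\]
is a non-zero element of $K$. It is the determinant of the linear system
\begin{equation}\label{gram}
\sum_{b\in B}\alpha_b\tr(bb')=\tr(xb')\qquad(b'\in B),
\end{equation}
which determines the coordinates of a matrix $x=\sum_{b\in B}\alpha_bb$.

\subsection{The choice of an absolute value and of a norm}

\begin{lemma}\label{place}
There are an absolute value on $k$ and a real number $H\geq2$ such that
\begin{itemize}
\item[(i)] $|\tr x|\leq H$ for all $x\in(F\cup F^{-1})^3$;
\item[(ii)] $|\Delta_B|\geq H^{-O(1)}$ for all $B$;
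\item[(iii)] some $h\in\Sigma^{O(1)}$ has an eigenvalue of absolute value at
least $H^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace is not constant on $\Gamma$. Otherwise $\tr((\gamma-e)\gamma')=0$
for all $\gamma,\gamma'\in\Gamma$, and since $\Gamma$ spans $M_d(k)$ this
forces $\Gamma=\{e\}$, which is absurd. Lemma \ref{escape}, applied to the
functions $\tr x-z$ for $z$ in a finite set $Z$, now gives an element with
trace outside $Z$, whose length is bounded in terms of $d$ and $\#Z$. In
particular $K$ is infinite. It is also finitely generated, being a subfield of
$E$. So it is either a number field, or a finite extension of a rational
function field $K_0(t)$ over some subfield $K_0$.

In the first case, consider the $\nu$ absolute values given by the embeddings
of $K$ in $\mathbb{C}$, together with the absolute values
$(N\mathfrak{p})^{-\ord_{\mathfrak{p}}}$. In the second case, consider the
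absolute values $2^{-\deg(v)\ord_v}$, where $v$ runs over the places of
$K/K_0$. In both cases we get a family $(|\cdot|_v)$ satisfying the product
formula: for $z\in K^\times$, almost all $|z|_v$ equal $1$ and
$\prod_v|z|_v=1$. Put $c_v=d^2$ if $v$ is Archimedean and $c_v=1$ if not. Note
that $|z|_v>c_v$ implies $|z|_v\geq2$.

We claim that some $h_0\in\Sigma^{O(1)}$ has its trace outside the set
\[
Z=\{z\in K:\ |z|_v\leq c_v\text{ for all }v\}.
\]
In the first case $Z$ consists of algebraic integers of bounded degree with
bounded conjugates. So $\#Z=O(1)$, and the first paragraph applies. In the
second case $Z$ is the field of elements of $K$ which are algebraic over
$K_0$, so $Z\neq K$. Suppose that all elements of $\Sigma F^2$ had their trace
in $Z$, and fix $B$. By (\ref{gram}), the $Z$-span of $B$ would be stable
under left multiplication by $\Sigma$, so it would contain $\Gamma B=\Gamma$.
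All traces on $\Gamma$ would then lie in $Z$, contrary to the definition of
$K$. This proves the claim.

Let $X=(F\cup F^{-1})^3\cup\{h_0\}$ and $H_v=\max_{x\in X}|\tr x|_v$. The set
$S=\{v:H_v>c_v\}$ is finite and, by the claim, non-empty. Consider the single
number
\[
\Delta=\prod_B\Delta_B\in K^\times .
\]
It is a fixed integer polynomial in the traces of elements of $F^2\subset X$.
So for $v\notin S$ we have $|\Delta|_v\leq1$ if $v$ is non-Archimedean, and
$|\Delta|_v\leq C$ if $v$ is Archimedean, where $C=C(d)\geq1$. The product
formula gives $\prod_{v\in S}|\Delta|_v\geq C^{-\nu}$. Hence
$|\Delta|_v\geq C^{-\nu}$ for some $v\in S$.

Put $H=H_v\geq2$ and extend $|\cdot|_v$ to $k$. This is possible because $k$
is algebraic over a purely transcendental extension of $K$ of finite
transcendence degree, on which we may use a Gauss norm or an embedding in
$\mathbb{C}$. Now (i) is clear. Each of the $O(1)$ factors of $\Delta$ has
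absolute value at most $(d^2)!\,H^{d^2}\leq H^{O(1)}$, so the lower bound on
$|\Delta|$ gives (ii). For (iii), take $h\in X$ with $|\tr h|=H$. It has an
eigenvalue of absolute value at least $H$ if $v$ is non-Archimedean, and at
least $H/d\geq H^{1/2}$ if $v$ is Archimedean.
\end{proof}

\begin{lemma}\label{norm}
In a suitable basis of $k^d$, the set $F$ is $R$-separating with
$R=H^{O(1)}$.
\end{lemma}

\begin{proof}
Apply Cramer's rule to (\ref{gram}). By (i) and (ii), for every $B$ and every
$x=\sum_{b\in B}\alpha_bb$ in $M_d(k)$,
\begin{equation}\label{cramer}
\max_{b\in B}|\alpha_b|\leq H^{O(1)}\max_{b\in B}|\tr(xb)|.
\end{equation}
Fix one $B$ and a non-zero $u\in k^d$. The vectors $bu$, $b\in B$, span $k^d$.
Take as our basis $d$ of them whose determinant has the largest absolute
value. In this basis $\|bu\|\leq1$ for all $b\in B$, again by Cramer's rule.
Each column of a matrix $c\in F\cup F^{-1}$ is now of the form $cb'u$ with
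$b'\in B$. By (i) and (\ref{cramer}), $cb'=\sum\alpha_bb$ with
$|\alpha_b|\leq H^{O(1)}$. Hence $\|c\|\leq H^{O(1)}$, which is (a).

Together with (\ref{cramer}), this shows that
\[
\|z\|\leq H^{O(1)}\max_{b\in B}|\tr(zb)|
\]
for every $B$ and every $z\in M_d(k)$. Given $x,y\in M_d(k)$, choose a row
$\varphi$ of $x$ and a column $w$ of $y$, each containing an entry of largest
absolute value in its matrix, and take $z=w\varphi$. Then
$\|z\|\geq d^{-2}\|x\|\,\|y\|$, while $\tr(zb)=\varphi bw$ is an entry of
$xby$. So every $d^2$-element subset of $F$ contains some $b$ with
$\|xby\|\geq H^{-O(1)}\|x\|\,\|y\|$. This is (b).
\end{proof}

\subsection{Descent on the rank and end of the proofs}

\begin{proof}[Proof of Theorem \ref{irred}]
Take $H$, $h$ and $R$ from Lemmas \ref{place} and \ref{norm}, and put
$\eta_r=R^{-8\cdot9^r}$, so that $\eta_r=\eta_{r-1}^9$. Since $\det h=1$, the
matrix $h$ has an eigenvector $u$ whose eigenvalue has absolute value at most
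$1$. For $N\geq1$, the matrix $h^N(1-p_u)$ has rank $d-1$, and
\[
\|h^N-h^N(1-p_u)\|=\|h^Np_u\|\leq1\leq H^{-N/2}\|h^N\|.
\]
As $R=H^{O(1)}$, there is $N=O(1)$ for which $A_{d-1}=h^N$ is
$\eta_{d-1}$-close to rank $d-1$.

Suppose that $1\leq r<d$ and that $A_r\in\Sigma^{O(1)}$ is $\eta_r$-close to
rank $r$. Proposition \ref{dichotomy}, with $\eta=\eta_{r-1}$, gives either an
independent pair in $\Sigma^{O(1)}$, or an element $A_{r-1}\in\Sigma^{O(1)}$
which is $\eta_{r-1}$-close to rank $r-1$. No invertible matrix is
$\eta_0$-close to rank $0$, because $\eta_0<1$. So an independent pair appears
after at most $d-1$ steps.
\end{proof}

We shall use two standard facts (see \cite{Bor}), valid over any algebraically
closed field. A connected linear algebraic group which is not solvable has a
non-trivial semisimple quotient, namely its quotient by the radical. A
non-trivial connected semisimple group is not unipotent and has no non-trivial
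character, so it has an irreducible rational representation of dimension
$d\geq2$, with values in $SL_d$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the ground field is algebraically closed. Let $G^\circ$ be
the identity component of the Zariski closure of $\Gamma$. The subgroup
$\Gamma^\circ=\Gamma\cap G^\circ$ is Zariski dense in $G^\circ$ and has finite
index $q$ in $\Gamma$. It is not solvable, so there is an irreducible rational
representation $\rho:G^\circ\to SL_d$ with $d\geq2$. The group
$\rho(\Gamma^\circ)$ is Zariski connected and absolutely irreducible. It is
finitely generated, so its entries lie in a finitely generated field. Let $m$
be the constant which Theorem \ref{irred} attaches to it.

Let $\Sigma$ be any generating set of $\Gamma$. Every coset of $\Gamma^\circ$
meets $\Sigma^{q-1}$, so by Schreier's lemma
$\Sigma'=\Sigma^{2q-1}\cap\Gamma^\circ$ is a generating set of $\Gamma^\circ$.
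Hence $\rho(\Sigma')^m$ contains an independent pair. Any lift of an
independent pair is independent, and we conclude that $d_\Gamma\leq(2q-1)m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arith}]
Fix an absolutely irreducible representation $\rho:\mathbb{G}\to SL_d$ with
$d\geq2$, defined over a finite extension $E$ of $\mathbb{K}$. For every
Zariski dense $\Gamma\leq\mathbb{G}(\mathbb{K})$, Theorem \ref{irred} applies
to $\rho(\Gamma)$ with $\nu\leq[E:\mathbb{Q}]$, and independent pairs lift as
before.
\end{proof}

\begin{remark}
The degree $\nu$ enters only in Lemma \ref{place}, through the size of $Z$ and
the factor $C^{-\nu}$. Thus the bound in Theorem \ref{irred} depends on $d$
alone in positive characteristic, and also whenever some trace is
transcendental. For number fields of unbounded degree, a bound depending on
$d$ alone is provided by Breuillard's theorem \cite{Br1}, which we do not
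reprove here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \textit{Semigroups
containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem{BB} O. Becker and E. Breuillard, \textit{Uniform spectral gaps,
non-abelian Littlewood--Offord and anti-concentration for random walks},
arXiv:2512.15364.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \textit{Random walks on reductive
groups}, Springer, 2016.

\bibitem{Bor} A. Borel, \textit{Linear algebraic groups}, 2nd ed., Graduate
Texts in Mathematics \textbf{126}, Springer, 1991.

\bibitem{Br1} E. Breuillard, \textit{A strong Tits alternative},
arXiv:0804.1395.

\bibitem{Br2} E. Breuillard, \textit{A height gap theorem for finite subsets
of $GL_d(\overline{\mathbb{Q}})$ and nonamenable subgroups}, Ann. of Math.
\textbf{174} (2011), 1057--1110.

\bibitem{BG1} E. Breuillard and T. Gelander, \textit{Cheeger constant and
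algebraic entropy of linear groups}, Int. Math. Res. Not. (2005), no.~56,
3511--3523.

\bibitem{BG2} E. Breuillard and T. Gelander, \textit{Uniform independence in
linear groups}, Invent. Math. \textbf{173} (2008), 225--263.

\bibitem{CHL} L. Chen, S. Hurtado and H. Lee, \textit{A height gap in
$GL_d(\overline{\mathbb{Q}})$ and almost laws}, Groups Geom. Dyn. \textbf{19}
(2025), 899--912.

\bibitem{EMO} A. Eskin, S. Mozes and H. Oh, \textit{On uniform exponential
growth for linear groups}, Invent. Math. \textbf{160} (2005), 1--30.

\bibitem{Pen} A. P\'eneau, \textit{Limit theorems for a strongly irreducible
product of independent random matrices under optimal moment assumptions},
arXiv:2408.11474.

\bibitem{Tits} J. Tits, \textit{Free subgroups in linear groups}, J. Algebra
\textbf{20} (1972), 250--270.

\end{thebibliography}

\end{document}
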